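\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,times}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\def\C{{\mathfrak C}}
\def\V{{\mathcal V}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\phi{\varphi}
\def\tp{{\rm tp}}
\def\Th{{\rm Th}}
\def\abar{\bar a}
\def\bbar{\bar b}
\def\cbar{\bar c}
\def\dbar{\bar d}
\def\mbar{\bar m}
\def\wbar{\bar w}
\def\xbar{\bar x}
\def\ybar{\bar y}
\def\zbar{\bar z}
\def\mr{\mathord\restriction}

\begin{document}

\title{Definable types need not be dense in dp-minimal theories}
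\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We refute Simon's conjecture that, in a dp-minimal theory, every formula that does not fork over a model $M$ belongs to an $M$-definable type. Our counterexample is a VC-minimal, distal theory with one 4-ary relation. The conjecture fails over each of its models, for a formula in two variables. For every $n\ge 1$ we find a VC-minimal theory in which the conjecture holds in $n$ variables and fails in $n+1$. We show that it also fails in a reduct of $\Q_p$.
\end{abstract}

\section{Introduction}

In a stable theory, a global type that does not fork over a model $M$ is definable over $M$. This is false as soon as there is an infinite linear order, but one can ask whether it remains true one formula at a time. Alfred Dolich \cite{Dolich} showed that it does for a large class of o-minimal theories, and Sarah Cotter and Sergei Starchenko \cite{CS} proved the same for the unpackable VC-minimal theories. Here we are interested in the following generalization, proposed by Pierre Simon in \cite{dpInv}.

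\begin{Conjecture}[$T$ dp-minimal] \label{conj}
If $M\models T$ and $\phi(\xbar;\dbar)$ does not fork over $M$, then $\phi(\xbar;\dbar)$ belongs to a global type that is definable over $M$.
\end{Conjecture}

The case of one free variable follows from the main theorem of \cite{dpInv}. Simon and Starchenko \cite{SS} proved the conjecture under a hypothesis on unary definable sets, called property (D). It holds whenever there are definable Skolem functions, so in particular in $\Q_p$. Recently, Laskowski \cite{Las} proved the conjecture for monadically NIP theories, where (D) can fail.\footnote{Forking in these theories is studied independently by Chernikov in \cite{Ch}.} A weaker statement, the definable $(p,q)$-theorem, was proved for all NIP theories by Kaplan \cite{Kaplan}; see \cite{BKR} for its history. We show that Conjecture~\ref{conj} is false.

Our starting point is the argument of \cite{Las}, which has two steps. The finitely satisfied coordinates of an invariant type are replaced by elements of $M$. The remaining coordinates have definable types, and these are glued into a definable type of the whole tuple. In Section~\ref{general} we note that the first step is available in every dp-minimal theory. So a counterexample must be a formula that obstructs the gluing. In Section~\ref{trees} we obtain such formulas from trees with no definable branch, an obstruction suggested by the closing example of \cite{Las}.

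The difficulty is to have such a tree, together with its levels, in a dp-minimal theory. If the nodes are elements, then their height and their direction vary independently, and the dp-rank is at least two. In Section~\ref{main} we get around this by making the nodes {\em differences} of elements, so that a single element has a height but no direction. View the binary words of length $k$ as vectors in $\FF_2^k$, and write $|a|$ for the length of $a$. Let $N=(2^{<\omega},R)$, where
$$R(a,b,c,d)\quad\Longleftrightarrow\quad |a|=|b|,\ \ |c|=|d|,\ \hbox{ and $a+b$ is an initial segment of $c+d$.}$$
The following restates Theorem~\ref{counter}.

\begin{Theorem} \label{restate}
$\Th(N)$ is VC-minimal, hence dp-minimal, and it is distal. For every $M\models\Th(N)$, there is a formula $\phi(x,y;\dbar)$, with $x$ and $y$ single variables, that does not fork over $M$ and belongs to no $M$-definable type.
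\end{Theorem}

Thus, property (D) cannot be dropped from \cite{SS}, nor unpackability from \cite{CS}, and two variables are as few as possible. Next, in Section~\ref{bounded}, we use both steps of Laskowski's argument to show that the first failure can occur in any larger number of variables.

\begin{Theorem} \label{restate2}
For every $n\ge 1$ there is a VC-minimal theory in a finite language such that, over each of its models, the conclusion of Conjecture~\ref{conj} holds for all formulas in at most $n$ free variables and fails for some formula in $n+1$.
\end{Theorem}

Finally, in Section~\ref{app} we separate two standard notions of definable compactness in a VC-minimal theory, and we end with a reduct of $\Q_p$ in which the conjecture fails.

\section{General remarks about density} \label{general}

We work in a monster model $\C$ of a complete theory $T$, and $M\preceq\C$ is always small. We say $T$ has {\em density over $M$ in $n$ variables} if every formula $\phi(x_1,\dots,x_n;\dbar)$ that does not fork over $M$ belongs to an $M$-definable global type. Here, each $x_i$ is a single variable. The {\em coordinates} of a type $p(x_1,\dots,x_n)$ are its restrictions $p\mr x_i$.

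The first fact is due to Chernikov and Kaplan \cite{CK}; see also Chapter~5 of \cite{Guide}.

\begin{Fact}[$T$ NIP] \label{forking}
Fix $M$ and a tuple $\dbar$.
\begin{enumerate}
\item A formula $\phi(\xbar;\dbar)$ does not fork over $M$ if and only if it does not divide over $M$, if and only if it belongs to an $M$-invariant global type.
\item There is an $M$-indiscernible sequence $(\dbar_i:i\in\Q)$ with $\dbar_0=\dbar$ such that, for every $L(M)$-formula $\chi$, the formula $\chi(\xbar;\dbar)$ forks over $M$ if and only if $\{\chi(\xbar;\dbar_i):i\in\Q\}$ is inconsistent.
\end{enumerate}
\end{Fact}

Following Adler \cite{Adler}, $T$ is {\em VC-minimal} if there is a set of formulas $\psi(x;\ybar)$ whose instances are pairwise nested or disjoint, and such that every definable subset of $\C$ is a Boolean combination of these instances. Every VC-minimal theory is dp-minimal, and so is the field $\Q_p$; see \cite{DGL}. Dp-minimality passes to reducts and implies NIP. The only other results we need about it are Theorem~2.8 of \cite{dpInv} and Corollary~2.30 of \cite{distal}.

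\begin{Fact}[$T$ dp-minimal] \label{dp}
\begin{enumerate}
\item Every $M$-invariant global 1-type is finitely satisfied in $M$ or is $M$-definable.
\item If every generically stable global type is realized, then $T$ is distal.
\end{enumerate}
\end{Fact}

The next two statements give the first step of the proof of Theorem~6.2 of \cite{Las} without monadic NIP. We do not claim them as new, since the arguments of \cite{dpInv} and \cite{SS} run along the same lines.

\begin{Lemma}[$T$ NIP] \label{replace}
Suppose $p(x,\ybar)$ is $M$-invariant, $\phi(x,\ybar;\dbar)\in p$, and $p\mr x$ is finitely satisfied in $M$. Then $\phi(m,\ybar;\dbar)$ does not fork over $M$ for some $m\in M$.
\end{Lemma}

\begin{proof}
Take $(\dbar_i:i\in\Q)$ as in Fact~\ref{forking}(2). By NIP there is $k$ such that, for all $m\in M$ and all $\bbar$, the truth value of $\phi(m,\bbar;\dbar_i)$ changes at most $k$ times as $i$ increases. By invariance, $p$ contains every $\phi(x,\ybar;\dbar_i)$. So some $m\in M$ satisfies $\exists\ybar\bigwedge_{i=1}^{k+2}\phi(x,\ybar;\dbar_i)$.

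It suffices to show that $\{\phi(m,\ybar;\dbar_i):i\in\Q\}$ is consistent. If not, let $\ell\ge k+2$ be the largest number of these formulas that have a common solution. By indiscernibility, some $\bbar$ satisfies those with $i=1,\dots,\ell$, and by maximality it satisfies no others. Then the truth value changes at least $2\ell-2>k$ times, a contradiction.
\end{proof}

\begin{Proposition}[$T$ dp-minimal] \label{coordinates}
If $\phi(x_1,\dots,x_n;\dbar)$ does not fork over $M$, then it belongs to an $M$-invariant global type all of whose coordinates are $M$-definable.
\end{Proposition}

\begin{proof}
We argue by induction on $n$. Choose an $M$-invariant $p$ containing $\phi$. If no coordinate of $p$ is finitely satisfied in $M$, then $p$ works by Fact~\ref{dp}(1). Otherwise, say $p\mr x_1$ is finitely satisfied in $M$. If $n=1$, then $\phi$ has a solution in $M$, and we take its type. If $n>1$, choose $m$ by Lemma~\ref{replace}, apply the inductive hypothesis to $\phi(m,x_2,\dots,x_n;\dbar)$, and adjoin the formula $x_1=m$.
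\end{proof}

In particular, density always holds in one variable. When $T$ is monadically NIP, Corollary~3.8(2) of \cite{Las} says that an invariant type with definable coordinates is definable, and density follows in any number of variables.

\section{Trees with no definable branch} \label{trees}

Example~6.3 of \cite{Las} uses automorphisms of the binary tree to show that none of its branches is definable over the finite nodes. There, this contradicts property (D) but not density. It does contradict density if the heights of nodes can be compared.

\begin{Definition} \label{branchless}
A {\em branchless tree in $k$ variables} in a structure $K$ is a non-empty $\emptyset$-definable set $Z\subseteq K^k$, with $\emptyset$-definable preorders $\trianglelefteq$ and $\preccurlyeq$, having the following properties. A {\em node} is a class of the equivalence relation $s\trianglelefteq t\trianglelefteq s$.
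\begin{enumerate}
\item The nodes below any node form a finite chain, and there are finitely many minimal nodes. For some fixed $r$, each node has between $1$ and $r$ immediate successors.
\item $s\preccurlyeq t$ if and only if the height of $s$ is at most the height of $t$.
\item No infinite branch is definable in $K$, even with parameters.
\end{enumerate}
\end{Definition}

\begin{Proposition}[$T$ NIP] \label{treeprop}
Suppose some $K\models T$ has a branchless tree $Z$ in $k$ variables, and let $M\models T$ be arbitrary. Choose $\dbar\in Z(\C)$ with $s\prec\dbar$ for all $s\in Z(M)$. Then the formula
$$\phi(\zbar;\dbar):=\ \zbar\in Z\ \wedge\ \dbar\preccurlyeq\zbar$$
does not fork over $M$ and belongs to no $M$-definable type. Thus, density in $k$ variables fails over every model of $T$.
\end{Proposition}

\begin{proof}
The preorder $\preccurlyeq$ is total and has no greatest element, so $\dbar$ exists by compactness. Any finitely many conjugates of $\phi(\zbar;\dbar)$ are satisfied by the highest of their parameters. So $\phi(\zbar;\dbar)$ does not divide over $M$, and by Fact~\ref{forking}(1) it does not fork.

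Suppose it belongs to an $M$-definable type $p$. Let $e$ realize $p\mr M\dbar$ and put
$$B=\{s\in Z(M):s\trianglelefteq e\}.$$
Then $B$ is a downward closed chain, and it is defined in $M$ by some $\delta(\zbar;\mbar)$.

\medskip
\noindent{\bf Claim.} $B$ is non-empty and has no greatest element.
\medskip

There are finitely many minimal nodes, so each is represented in $M$. One of them lies below $e$, so $B\neq\emptyset$. Now take $s\in B$. As $s\prec\dbar\preccurlyeq e$, the node of $e$ is strictly above that of $s$. Hence it lies above one of the at most $r$ immediate successors of $s$. (This is true in $K$ and is first order.) These successors are also represented in $M$, so $s$ is not greatest in $B$. This proves the Claim.

\medskip
Thus, $M$ satisfies the sentence `for some $\bar u$, the formula $\delta(\zbar;\bar u)$ defines a non-empty, downward closed chain in $Z$ with no greatest element.' So does $K$. But in $K$ such a chain is an infinite branch, contradicting Definition~\ref{branchless}(3).
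\end{proof}

\section{A VC-minimal counterexample} \label{main}

The structures in this section and the next are all interpreted in a single valued vector space. Let $V=\FF_2^\omega$ and $\Gamma=\omega\cup\{\infty\}$. For $x\in V$, let $v(x)$ be the least $i$ with $x(i)=1$, and put $v(0)=\infty$. Let $\V$ be the two-sorted structure consisting of $(V,+,0)$, $(\Gamma,<,0,\infty,s)$, and $v$, where $s$ is the successor function and $s(\infty)=\infty$. A {\em ball of $V$} is a set
$$B(w,m)=\{x\in V:v(x+w)\ge m\}\qquad(w\in V,\ m\in\Gamma).$$
The following lemma is routine, but we include its proof.

\begin{Lemma} \label{QE}
$\Th(\V)$ eliminates quantifiers. Moreover, for every $\chi(x;\ybar)$ there is $r$ such that each instance of $\chi$ in $\V$ defines a union of at most $r$ intervals if $x$ has sort $\Gamma$, and a Boolean combination of at most $r$ balls if $x$ has sort $V$.
\end{Lemma}

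\begin{proof}
Let $f:(W,\Delta)\to(W',\Delta')$ be an isomorphism between finitely generated substructures of two $\aleph_0$-saturated models. Note that $W$ is finite. The ordered sort eliminates quantifiers and no function maps $\Gamma$ to $V$, so $f$ extends to any new element of $\Gamma$.

Now let $a\notin W$ be a vector. Adding an element of $W$, we may assume $v(a)\ge v(a+w)$ for all $w\in W$. From above, we may also assume that $\gamma=v(a)$ is in $\Delta$. Two vectors of the same finite value have a sum of larger value, so $\gamma\notin v(W)$. Hence $v(a+w)=\min(\gamma,v(w))$ for all $w\in W$. Choose any $a'$ with $v(a')=f(\gamma)$. As $f(\gamma)\notin v(W')$, we have $a'\notin W'$ and $v(a'+w')=\min(f(\gamma),v(w'))$ for all $w'\in W'$. So $a\mapsto a'$ extends $f$. This gives quantifier elimination.

It remains to check the second sentence for atomic formulas. This is clear when $x$ has sort $\Gamma$. When $x$ has sort $V$, an equation between vectors defines a point or is trivial. A comparison of $s^i(v(x+w))$ with a parameter says that $v(x+w)$ lies in an interval, so it defines a Boolean combination of at most two balls. Finally, consider a comparison of $s^i(v(x+w))$ with $s^j(v(x+w'))$. If $w=w'$, its truth depends only on whether $x=w$. Otherwise, put $m=v(w+w')$. Outside $B(w,m)$ we have $v(x+w)=v(x+w')<m$, so the truth value is constant there. The ball $B(w,m)$ is the union of $B(w,m+1)$ and $B(w',m+1)$. On each of these, one of the two values equals $m$, and we are back in the previous case.
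\end{proof}

Consider a structure $K$ whose universe is a disjoint union of finitely many copies of $2^{<\omega}$ and at most one copy of $V$. We call the elements of the former {\em words}. We {\em represent} a word of length $k$ by any pair $(x,k)\in V\times\omega$ such that $x\mr k$ is that word, and we represent an element of $V$ by itself. The {\em balls of $K$} are the following sets:
\begin{itemize}
\item[(a)] a copy of $2^{<\omega}$;
\item[(b)] the words of length at most $k$ in one copy;
\item[(c)] the words of length exactly $k$ in one copy that have a given initial segment, of length at most $k$;
\item[(d)] the balls of $V$, if $V$ is present.
\end{itemize}
Any two of these are nested or disjoint. Note that each ball of kind (c) or (d) is either a singleton or the union of two smaller balls of the same kind.

\begin{Definition} \label{admissible}
Such a structure $K$ is {\em admissible} if:
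\begin{enumerate}
\item once a copy (or $V$) is specified for each argument, every basic relation of $K$ is $\emptyset$-definable in $\V$ in terms of representatives;
\item the balls of each kind form a $\emptyset$-definable family in $K$; and
\item for each $k$ and each copy, the automorphisms of $K$ that move only words of length $k$ act transitively on the words of length $k$ in that copy.
\end{enumerate}
\end{Definition}

By (1), $K$ is interpreted in $\V$. So, once a copy (or $V$) is specified for each free variable, every formula $\chi$ of $K$ translates into a formula $\chi^*$ of $\V$. We write $\cbar^*$ for a tuple representing $\cbar$. The interpretation alone does not give dp-minimality, since a word is represented by a pair. This is the purpose of (3).

\begin{Proposition} \label{VCmin}
If $K$ is admissible, then $\Th(K)$ is VC-minimal.
\end{Proposition}

\begin{proof}
Fix $\chi(x;\ybar)$. We show that for $\cbar$ from $K$, the set $X=\chi(K;\cbar)$ is a Boolean combination of a number of balls that is bounded independently of $\cbar$. By Definition~\ref{admissible}(2), this assertion is first order, as is the fact that balls are nested or disjoint. So both pass to $\C$.

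Lemma~\ref{QE} takes care of $X\cap V$. Fix a copy $F$ of $2^{<\omega}$, and let $F_k$ be its set of words of length $k$. There are two kinds of lengths.

\medskip
\noindent{\bf Case 1.} $k$ is the length of some word in $\cbar$.
\medskip

There are at most $\lg(\cbar)$ such $k$. Let $\iota:F_k\to V$ pad a word with zeros. Then $X\cap F_k$ is the preimage under $\iota$ of the set defined by $\chi^*(x,k;\cbar^*)$. By Lemma~\ref{QE}, that set is a Boolean combination of boundedly many balls of $V$. The preimage of each of these is empty or is a ball of kind (c).

\medskip
\noindent{\bf Case 2.} No word in $\cbar$ has length $k$.
\medskip

The automorphisms in Definition~\ref{admissible}(3) fix $\cbar$. So $F_k$ is contained in $X$ or is disjoint from $X$, according as $\chi^*(0,k;\cbar^*)$ holds or fails. By Lemma~\ref{QE}, the set of $k$ for which it holds is a union of boundedly many intervals. The union of the sets $F_k$ over an interval is a Boolean combination of at most two balls of kinds (a) and (b).

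\medskip
Putting the two cases together gives the required description of $X\cap F$.
\end{proof}

\begin{Lemma} \label{onetypes}
Suppose $K$ is admissible, $M\models\Th(K)$, and $q(x)$ is an $M$-definable global 1-type. Then one of the following holds.
\begin{enumerate}
\item $q$ is realized in $M$.
\item $q$ says that $x$ is a word lying in no ball of kind {\rm (b)}.
\item For some $m\in V(M)$, $q$ says that $x\ne m$ and that $x$ lies in every ball containing $m$ other than $\{m\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use first order properties of definable families of balls, each of which is visibly true in $K$. Assume (2) fails. If $x$ is a word, then the balls of kind (b) in $q$ form a non-empty definable family. It has a least member, so $q$ determines the length of $x$. Thus, whether or not $x$ is a word, the balls of kinds (c) and (d) in $q$ form a non-empty, $M$-definable chain $\mathcal B$, closed upward among balls of these kinds.

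If $\mathcal B$ has a least member, it must be a singleton, since otherwise $q$ would contain one of its two halves. This gives (1). In $K$, an upward closed chain of this sort with no least member consists of all the non-singleton balls around a unique point of $V$. So if $\mathcal B$ has no least member, we get (3). In both cases the point is definable over $M$, hence lies in $M$.
\end{proof}

We now return to the structure $N=(2^{<\omega},R)$ of the Introduction.

\begin{Theorem} \label{counter}
$\Th(N)$ is VC-minimal and distal, and density in two variables fails over each of its models.
\end{Theorem}

\begin{proof}
We first check that $N$ is admissible. In terms of representatives $(x_i,k_i)$, the relation $R$ reads
$$k_1=k_2\le k_3=k_4\quad\wedge\quad v(x_1+x_2+x_3+x_4)\ge k_1.$$
The formula $R(x,x,c,c)$ says $|x|\le|c|$, so it defines the balls of kind (b). The non-empty instances of $R(c,c,a,x)$ are the balls of kind (c). Adding a fixed $g\in\FF_2^k$ to every word of length $k$, and fixing all other words, changes no sum $a+b$, so it is an automorphism. Thus $N$ is admissible, and $\Th(N)$ is VC-minimal by Proposition~\ref{VCmin}.

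For distality, by Fact~\ref{dp}(2) it suffices to show that $\C$ has no infinite, totally indiscernible set of singletons. (Some coordinate of a Morley sequence of a non-realized generically stable type would give one.) The elements of such a set all have the same length. Let $\gamma(a,b,c)$ say that some ball of kind (c) contains $a$ and $b$ but not $c$. Any three distinct binary words of the same length satisfy $\gamma$ in some order, while $\gamma(a,b,c)$ and $\gamma(a,c,b)$ never both hold. These statements pass to $\C$ and contradict total indiscernibility.

Now let
$$Z=\{(a,b):|a|=|b|\ge1\ \hbox{ and }\ a(0)\neq b(0)\}.$$
This set is $\emptyset$-definable, because the last condition says that $R(u,u,a,b)$ fails for the words $u$ of length one. Put $(a,b)\trianglelefteq(c,d)$ if $R(a,b,c,d)$, and $(a,b)\preccurlyeq(c,d)$ if $|a|\le|c|$. By Proposition~\ref{treeprop}, we are done once we prove the following.

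\medskip
\noindent{\bf Claim.} $Z$ is a branchless tree.
\medskip

The map $(a,b)\mapsto a+b$ identifies the nodes of $Z$ with the words beginning with $1$, ordered by extension. This gives (1) and (2) of Definition~\ref{branchless}.

For (3), let $k\ge1$. Define $\sigma_k$ to fix the words of length at most $k$, and to replace the coordinate $x(k)$ of every longer word $x$ by $x(k)+x(0)$. This map is an involution, it is linear on each $\FF_2^j$, and it commutes with taking initial segments. So it is an automorphism of $N$. If $(a,b)\in Z$ and $|a|=k+1$, then $\sigma_k$ changes the last coordinate of $a+b$. Thus $\sigma_k$ sends every node of length $k+1$ to a different node of that length, so it preserves no infinite branch. But any finite set of parameters is fixed by $\sigma_k$ for large $k$. This proves the Claim.
\end{proof}

\begin{Remark}
Let $p_\infty(x)$ say that $x$ is longer than every element of $\C$. By VC-minimality it is a complete type, and it is $\emptyset$-definable. If $\phi(x,y;\dbar)$ is the formula of Proposition~\ref{treeprop}, then both entries of $\dbar$ realize $p_\infty\mr M$, and so $\dbar$ has conjugates over $M$ of arbitrarily large length. Hence both coordinates of {\em every} $M$-invariant type containing $\phi$ are equal to $p_\infty$. None of these types is definable. So the gluing of definable coordinates from \cite{Las} fails on a non-empty open set of invariant types.
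\end{Remark}

\section{Density in a bounded number of variables} \label{bounded}

\medskip
\centerline{{\bf Throughout this section, fix $n\ge 1$.}}
\medskip

To prove Theorem~\ref{restate2}, we add the points of $V$, which supply definable branches through the differences of words. We then put the branchless tree on sums of $n+1$ words.

Let $N_n$ have universe $V\sqcup F^0\sqcup\dots\sqcup F^n$, where each $F^i$ is a copy of $2^{<\omega}$. Let $Z_n$ be the set of tuples $\abar\in F^0\times\dots\times F^n$ whose entries have a common length, and write $\Sigma\abar$ for the sum of the entries, computed in $2^{<\omega}$. The basic relations of $N_n$ are:
\begin{itemize}
\item a unary predicate for each part, and the graph of addition on $V$;
\item the relation $|a|\le|b|$, between arbitrary words;
\item $A(w,a,b)$, saying that $w\in V$, that $a$ and $b$ are words of the same length in the same copy, and that $a+b=w\mr|a|$;
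\item $R_n(\abar,\bbar)$, saying that $\abar,\bbar\in Z_n$ and that $\Sigma\abar$ is an initial segment of $\Sigma\bbar$.
\end{itemize}
We use two families of automorphisms of $N_n$.
\begin{itemize}
\item[$(\tau)$] Given $g_0,\dots,g_n\in\FF_2^k$ with sum zero, add $g_i$ to each word of length $k$ in $F^i$, for every $i$, and fix everything else.
\item[$(\rho)$] Given $k$, change the coordinate $x(k)$ of each $x\in F^0$ with $|x|>k$, and fix everything else.
\end{itemize}
Both kinds preserve $a+b$ whenever $a,b$ have the same length and lie in the same copy. The first kind preserves each $\Sigma\abar$. The second changes the same coordinate of every $\Sigma\abar$ that is long enough to have it. So both are indeed automorphisms.

Note that $A(w,c,c)$ says $v(w)\ge|c|$. Thus $\V$ is interpreted in $N_n$ without parameters, with $V$ as its vector sort and the lengths of words as its finite values.

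\begin{Lemma} \label{failure}
$\Th(N_n)$ is VC-minimal, and density in $n+1$ variables fails over each of its models.
\end{Lemma}

\begin{proof}
Clause (1) of Definition~\ref{admissible} is immediate. For (2), the balls of kinds (a) and (b) are clearly definable. Those of kind (c) are defined by $\exists w\,(A(w,a,x)\wedge A(w,c,c))$ with $|c|\le|a|$. Those of kind (d) are the singletons of $V$ and the sets defined by $A(x+w,c,c)$. As $n\ge1$, the automorphisms $(\tau)$ give (3). So Proposition~\ref{VCmin} applies.

Order $Z_n$ by $R_n$. Its nodes correspond to binary words via $\abar\mapsto\Sigma\abar$, and heights can be compared. The automorphism $(\rho)$ for $k$ fixes $V$ and all words of length at most $k$, and it moves every node of length $k+1$. So $Z_n$ is a branchless tree, and Proposition~\ref{treeprop} applies.
\end{proof}

For the positive half, the idea is that definable coordinates can be glued after all, provided we first add enough auxiliary coordinates.

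\begin{Proposition} \label{positive}
$\Th(N_n)$ has density in at most $n$ variables over each of its models.
\end{Proposition}

\begin{proof}
Suppose $\lg(\xbar)\le n$ and $\phi(\xbar;\dbar)$ does not fork over $M$. Strengthening $\phi$ inside an invariant type, we may assume it decides the part in which each variable lies, and which word variables have equal lengths. Some copy $F^i$ contains none of the variables. The definition of $N_n$ is symmetric in the copies, so say this is $F^0$.

We change variables. Call two word variables equivalent if they lie in the same copy and have the same length. Keep one variable $x$ from each class. Replace each other member $x'$ of its class by a new variable $w\in V$, from which $x'$ is recovered by $A(w,x,x')$. Then add a variable for the sum of each set of $V$-variables, the empty set included.

This gives a $\emptyset$-definable set $Y$ and a $\emptyset$-definable map $\pi$ from $Y$ {\em onto} the set of tuples with the parts and equalities of lengths that $\phi$ prescribes. As $\pi$ is onto, the formula $\ybar\in Y\wedge\phi(\pi(\ybar);\dbar)$ does not divide over $M$. By Proposition~\ref{coordinates}, it belongs to an $M$-invariant type $p$ whose coordinates are $M$-definable. It suffices to show that $p$ is $M$-definable, for then its image under $\pi$ is an $M$-definable type containing $\phi$.

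Realize $p$ in an elementary extension of $\C$. Word coordinates that lie in $M$ do not affect definability, so we discard them. What remains is a tuple $\wbar$ of vectors, closed under sums, and a tuple $\abar$ of words outside $F^0$. Two entries of $\abar$ in the same copy have different lengths. By Lemma~\ref{onetypes}:
\begin{itemize}
\item each entry of $\abar$ is longer than every word of $\C$; and
\item for each $w\in\wbar$ there is $m_w\in V(M)$ such that $v(w+m_w)$, which may be $\infty$, exceeds the length of every word of $\C$.
\end{itemize}
Write $|\abar|$ for the tuple of lengths of $\abar$.

\medskip
\noindent{\bf Claim 1.} In the language of $\V$, the type of $(\wbar,|\abar|)$ over $\V(\C)$ is definable over $M$.
\medskip

By Lemma~\ref{QE}, we need only consider atomic formulas. Every vector term has the form $w+u$, where $w\in\wbar$ and $u$ is a sum of parameters. An equation between vector terms says that such a term has value $\infty$. If $u\ne m_w$, then $v(w+u)=v(m_w+u)$. If $u=m_w$, then $v(w+u)$ is the fixed element $v(w+m_w)$.

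So, after dividing the parameters into finitely many $M$-definable cases, each term of sort $\Gamma$ in our formula is of one of two sorts. Either it is an $M$-definable function of the parameters, with values in $\Gamma(\C)$, or it is a fixed element exceeding every finite value of $\C$. A comparison of two terms of the first sort is an $M$-definable condition. A comparison of two terms of the second sort is constant. A mixed comparison depends only on whether the term of the first sort equals $\infty$. This proves Claim~1.

\medskip
\noindent{\bf Claim 2.} $\tp(\wbar\abar/\C)$ is $M$-definable.
\medskip

Fix a formula $\chi(\bar u,\xbar;\zbar)$, where $\bar u,\xbar$ correspond to $\wbar,\abar$. Dividing into cases, we may assume that each variable of $\zbar$ lies in a specified part. Let $\theta(\xbar,\zbar)$ say that the entries of $\xbar$ lie in the same copies as those of $\abar$, that two entries in the same copy have different lengths, and that every entry is longer than every word in $\zbar$.

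Work for the moment in $N_n$, and suppose $\theta(\bbar,\cbar)$ holds. For each length $k$ occurring in $\bbar$ and each $i\ge1$, let $g_i$ be the entry of $\bbar$ of length $k$ in $F^i$, or zero if there is none. Put $g_0=g_1+\dots+g_n$. The product of the resulting automorphisms $(\tau)$ fixes $V$ and $\cbar$, and it sends each entry of $\bbar$ to the zero word of the same length and copy. These zero words are represented by the pairs $(0,k)$. So there is a $\V$-formula $\chi'$, depending only on $\chi$ and the specified parts, such that
$$\chi(\bar u,\bbar;\cbar)\ \longleftrightarrow\ \chi'(\bar u,|\bbar|;\cbar^*)$$
for all $\bar u$ from $V$ and all $\bbar,\cbar$ satisfying $\theta$. Let $E(\zbar,\zbar^*)$ be the formula
$$\forall\bar u\,\forall\xbar\ \bigl[\theta(\xbar,\zbar)\to\bigl(\chi(\bar u,\xbar;\zbar)\leftrightarrow\chi'(\bar u,|\xbar|;\zbar^*)\bigr)\bigr].$$
We have shown that $\forall\zbar\,\exists\zbar^*\,E(\zbar,\zbar^*)$ holds in $N_n$, so it holds in $\C$.

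Now $\theta(\abar,\cbar)$ holds for every $\cbar$ from $\C$. If $\delta(\zbar^*)$ is the definition of $\chi'$ given by Claim~1, then $\exists\zbar^*\,(E(\zbar,\zbar^*)\wedge\delta(\zbar^*))$ is a definition of $\chi$ over $M$. This proves Claim~2, and with it the Proposition.
\end{proof}

Theorem~\ref{restate2} follows from Lemma~\ref{failure} and Proposition~\ref{positive}.

\section{An application} \label{app}

There are two standard ways to say that a definable topological space is compact. One asks that every definable type on the space have a limit, as in Hrushovski and Loeser \cite{HL}. The other asks that every definable, downward directed family of non-empty closed sets have a common point, as in Johnson \cite{Johnson}. And\'ujar Guerrero \cite{AG} showed that the two agree in o-minimal structures. They need not agree in VC-minimal ones.

\begin{Corollary}
In $\Th(N)$, every definable type on the set $Z$ from the proof of Theorem~\ref{counter} is realized. Consequently, $Z$ with the discrete topology is compact in the first sense but not in the second.
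\end{Corollary}

\begin{proof}
Let $p(x,y)$ be an $M$-definable global type on $Z$. If either coordinate is $p_\infty$, then $p$ contains $\phi(x,y;\dbar)$ for every $\dbar\in Z(\C)$, contradicting Proposition~\ref{treeprop}. So, by Lemma~\ref{onetypes}, both coordinates are realized, and hence so is $p$. On the other hand, the sets $\phi(\C;\dbar)$, for $\dbar\in Z(\C)$, are non-empty and nested, and they have no common point.
\end{proof}

By \cite{SS}, Conjecture~\ref{conj} holds in the field $\Q_p$. Our last example shows that it does not pass to reducts.

\begin{Example}
For each prime $p$, there is a relation $R'\subseteq\Q_p^4$, definable in the field, such that density in two variables fails over every model of $\Th(\Q_p,R')$.
\end{Example}

Now let $v$ denote the $p$-adic valuation, and put $U_k=1+p^k\Z_p$. For $k\ge1$, say that a pair $(a,b)$ has {\em index $k$} if $v(a)=2k$ and $v(b)=2k+1$. Let $Z$ be the set of pairs that have an index. Let $R'(a,b,c,d)$ hold if $(a,b)$ and $(c,d)$ have indices $k\le\ell$, respectively, and $b/a\in(d/c)\,U_k$. This relation is definable in the field, so $(\Q_p,R')$ is dp-minimal.

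In this reduct, $Z$ is defined by $R'(a,b,a,b)$, and it is preordered by $R'$. The nodes of index $k$ correspond to the cosets of $U_k$ contained in $p\Z_p^\times$. So there are $p-1$ minimal nodes, and each node has $p$ immediate successors. For pairs in $Z$, the index of $(a,b)$ is at most that of $(c,d)$ if and only if $\exists b'\,R'(a,b',c,d)$, as one sees by taking $b'=ad/c$.

Given $j\ge1$, multiply every element of valuation $2\ell+1$, for all $\ell>j$, by $1+p^j$, and fix the other elements. This bijection preserves valuations. It also preserves $R'$. Indeed, for indices $k\le\ell$, either both ratios are multiplied by the same factor, or $k\le j$ and the factor lies in $U_k$. Since $1+p^j\notin U_{j+1}$, this automorphism moves every node of index $j+1$. For large $j$, it fixes any given finite set. Thus $Z$ is a branchless tree, and Proposition~\ref{treeprop} applies.

\end{document}
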